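\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newenvironment{Proof}[1][]{\par\noindent{\bf Proof#1:} }{\hfill\rule{2mm}{2mm}\par\vspace{2ex}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cap}{}
\renewcommand{\Cap}{\operatorname{Cap}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Polygonal Paths of Random Walks: A Universal Capacity Bound and a Recurrence Criterion in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Siegmund-Schultze and von Weizs\"acker proved that a three-dimensional random walk with independent components is polygonally transient: the segments joining consecutive sites meet each bounded set only finitely often. We show that for every genuinely $d$-dimensional walk, $d\ge3$, the segments after time $n$ meet a compact set with probability at most a constant times $n^{1-d/2}$ times the Newtonian capacity of the unit neighbourhood of the set. Simple random walk attains this bound. As a consequence, Kesten's theorem on the rate of escape extends from sites to segments and from balls to arbitrary targets. In the plane we characterize polygonal recurrence by an integral test on the characteristic function. No assumptions on moments, symmetry or independence of the components are made.
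\end{abstract}

\section{Introduction}

In \cite{II} Siegmund-Schultze and von Weizs\"acker applied their level crossing estimate \cite{I} to the path obtained by joining the consecutive sites of a random walk by straight lines. We study this path for arbitrary step distributions and arbitrary target sets.

Let $S_n=X_1+\dots+X_n$, where the $X_i$ are independent copies of a random vector $X$ in $\R^d$. We write $B$ for the closed unit ball, $[x,y]$ for the segment from $x$ to $y$, and
\[
\Gamma_n=\bigcup_{k\ge n}[S_k,S_{k+1}],\qquad
\chi=\inf_{|u|=1}\E\min\bigl(1,(u\cdot X)^2\bigr).
\]
The walk is \emph{genuinely $d$-dimensional} if $X$ is not concentrated on a proper linear subspace. By compactness this is the same as $\chi>0$.

\begin{Definition}[\cite{II}]
The walk is \emph{polygonally recurrent} if some bounded set a.s.\ meets infinitely many of the segments $[S_k,S_{k+1}]$. Otherwise it is \emph{polygonally transient}.
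\end{Definition}

Theorem 1 of \cite{II} states that three-dimensional walks with independent components are polygonally transient. Its proof multiplies three one-dimensional estimates and gives $P(\Gamma_n\cap[-1,1]^3\ne\emptyset)=O(n^{-1/2})$, with a constant depending on the walk. For the sites alone, Kesten \cite{Kesten} proved Erickson's conjecture that in dimension $d\ge3$ no genuinely $d$-dimensional walk approaches the origin more closely, in the sense of the Dvoretzky--Erd\H{o}s test \cite{DE}, than simple random walk. Both results follow from one inequality. For compact $A\subset\R^d$, $d\ge3$, let $1/\Cap(A)$ be the infimum of $\iint|x-y|^{2-d}\nu(dx)\nu(dy)$ over the probability measures $\nu$ on $A$. Thus $\Cap(rB)=r^{d-2}$.

\begin{Theorem}\label{main}
For each $d\ge3$ there is a constant $C_d$ such that for every genuinely $d$-dimensional random walk, every nonempty compact $A\subset\R^d$ and every $n\ge1$,
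\[
P(\Gamma_n\cap A\ne\emptyset)\le C_d\,\frac{\Cap(A+B)}{(\chi n)^{d/2-1}}.
\]
\end{Theorem}

In particular all these walks are polygonally transient. The bound cannot be improved beyond the value of $C_d$: simple random walk attains it, up to a constant, for every $A\subset\mathbb Z^d\cap\sqrt n\,B$ and all large $n$. It also cannot be reached by adding up probabilities of single segments. For simple random walk and $A=rB$, $1\le r\le\sqrt n$, such a sum has order $r^dn^{1-d/2}$, whereas the theorem gives $r^{d-2}n^{1-d/2}$. We prove Theorem \ref{main} and derive the escape rates in section 2.

In two dimensions a transient walk can be polygonally recurrent \cite[Theorem 3]{II}. C\'enac, de Loynes, Offret and Rousselle \cite{CLOR} obtained necessary and sufficient series and Fourier criteria for a class of planar persistent walks which move parallel to the axes and whose skeletons have independent symmetric components. In section 3 we show that an arbitrary genuinely two-dimensional walk, with $\varphi(\xi)=\E e^{i\xi\cdot X}$, is polygonally recurrent if and only if
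\begin{equation}\label{crit}
\int_{|\xi|\le\varepsilon}\frac{\E\bigl[\,1+|X|\,;\ |\xi\cdot X|\le1\,\bigr]}{|1-\varphi(\xi)|}\,d\xi=\infty
\end{equation}
for small $\varepsilon>0$. On the line, polygonal recurrence just means that $S_n$ tends neither to $+\infty$ nor to $-\infty$. So the polygonal type of a random walk is now determined in every dimension.

\section{Escape in three and more dimensions}

\subsection{Results}

\begin{Theorem}\label{escape}
Let $d\ge3$, let $A_k$ be nonempty compact sets, and consider the series
\begin{equation}\label{series}
\sum_k2^{-k(d-2)/2}\Cap(A_k+B).
\end{equation}

(a) If (\ref{series}) converges, then for every genuinely $d$-dimensional walk a.s.\ $\Gamma_{2^k}\cap A_k=\emptyset$ for all large $k$.

(b) If (\ref{series}) diverges and $A_k\subset\mathbb Z^d\cap2^{k/2}B$, then for simple random walk a.s.\ $\Gamma_{2^k}\cap A_k\ne\emptyset$ for infinitely many $k$.

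(c) If $g>0$ is nonincreasing and $\int_1^\infty g(t)^{d-2}\,dt/t<\infty$, then for every genuinely $d$-dimensional walk
\[
\frac{\operatorname{dist}(0,[S_n,S_{n+1}])}{\sqrt n\,g(n)}\longrightarrow\infty\qquad\text{a.s.}
\]
\end{Theorem}

With $|S_n|$ in the numerator, (c) is Kesten's theorem, and the integral condition is necessary for simple random walk \cite{DE,Kesten}. Part (a) goes beyond what estimates for balls can give. For example, let $d=3$ and let $A_k$ be a segment of length $2^{k/2}/(\log k)^2$. Then the terms of (\ref{series}) have order $1/(k\log^2k)$, while covering $A_k$ by balls leads to $\sum(\log k)^{-2}=\infty$.

\subsection{The main idea of the proof}

We bound the Newtonian energy of the law of the hitting point. For Markov chains this is a classical use of the strong Markov property, see \cite{BPP}: after a hit the chain spends a predictable amount of time nearby. Here this may fail, because the hit can occur in the middle of a long jump, and because a drift or further long jumps can carry the walk away.

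We therefore attach to each time scale $T$ an ellipsoid $E_T$ which describes the spread of the walk. Matrix normalizations of this kind go back to \cite{HK,Griffin}. The scales are grouped into epochs in which $E_T$ grows diffusively. Within an epoch the classical argument works. Each change of epoch costs us a separate error term, but it also makes the walk less concentrated. The gain is geometric, so the errors are summable. Hits by long jumps are paid for by the same gain.

In this section $\lesssim$ denotes an inequality up to a factor depending only on $d$. Until section 2.7 we only assume $d\ge2$.

\subsection{A hierarchy of norms}

Let $Z_t=S_{N_t}$, where $(N_t)$ is an independent Poisson process of rate $1/\chi$. The jump measure of $Z$ is $\mu=\mathcal L(X)/\chi$, and $\E e^{i\xi\cdot Z_t}=e^{-t\Psi(\xi)}$ with
\[
\Psi(\xi)=\int(1-e^{i\xi\cdot v})\,\mu(dv),\qquad\psi=\Re\Psi\ge0.
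\]
By Cauchy--Schwarz,
\begin{equation}\label{sub}
|\Psi(\xi)+\Psi(\eta)-\Psi(\xi+\eta)|=\Bigl|\int(1-e^{i\xi\cdot v})(1-e^{i\eta\cdot v})\,\mu(dv)\Bigr|\le2\sqrt{\psi(\xi)\psi(\eta)}.
\end{equation}
Hence $|\Psi|^{1/2}$ is even and subadditive.

Put $R=(16d)^2$ and call the numbers $R,R^2,R^3,\dots$ \emph{scales}. For a scale $T$ let
\[
D_T=\{\xi:\ T|\Psi(s\xi)|\le1\text{ for all }0\le s\le1\}.
\]
This is a closed neighbourhood of $0$. The elementary inequality
\begin{equation}\label{seven}
\min(1,y^2)\le7\int_0^1(1-\cos sy)\,ds
\end{equation}
and the definition of $\chi$ give
\begin{equation}\label{bdd}
\min(1,|\xi|^2)\le\int\min(1,(\xi\cdot v)^2)\,\mu(dv)\le7/T\qquad(\xi\in D_T).
\end{equation}
So $D_T$ is compact. Choose $\xi_1,\dots,\xi_d\in D_T$ with maximal $|\det(\xi_1,\dots,\xi_d)|$ and define
\[
G_T=\sum_i\xi_i\xi_i^\top,\quad\|x\|_T^2=x^\top G_Tx,\quad|\xi|_T^2=\xi^\top G_T^{-1}\xi,\quad E_T=\{x:\|x\|_T\le1\}.
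\]
The norms $\|\cdot\|_T$ and $|\cdot|_T$ are dual, and the $\xi_i$ are orthonormal for $|\cdot|_T$. By maximality and Cramer's rule the coordinates of any $\xi\in D_T$ in this basis lie in $[-1,1]$, so $|\xi|_T\le\sqrt d$ on $D_T$. Matrices are compared as quadratic forms.

\begin{Lemma}\label{norms}
Let $T\le T'$ be scales and $c_0=1/(16\sqrt d)$.

(a) $G_T\le(7d/T)I$ and $G_{T'}\le d^2(T/T')G_T$. In particular the $E_T$ increase to $\R^d$, and $\sqrt T\,B\subset\sqrt{7d}\,E_T$.

(b) $\int\min(1,\|v\|_T^2)\,\mu(dv)\le7d/T$, and $\E\min(1,\|Z_t\|_T^2)\le7dt/T$ for $t\ge0$.

(c) $T|\Psi(\xi)|\lesssim1+|\xi|_T^2$.

(d) If $|u|_T=1$, then $P(|u\cdot Z_T|\ge c_0,\ Z_T\in E_{RT})\ge1/32$.
\end{Lemma}

\begin{Proof}
(a) The first inequality follows from (\ref{bdd}). The number $k=\sqrt{T'/T}$ is an integer, so $kD_{T'}\subset D_T$ by subadditivity. Thus the basis vectors of $D_{T'}$ have $|\cdot|_T$-norm at most $\sqrt d/k$, which gives the second inequality.

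(b) Use (\ref{bdd}) for each $\xi_i$. For $Z_t$ use (\ref{seven}) and $|1-e^{-t\Psi}|\le t|\Psi|$.

(c) By subadditivity, $T|\Psi(\sum s_i\xi_i)|\le(\sum\lceil|s_i|\rceil)^2$.

(d) As $2\sqrt d\,u\notin D_T$, there is $s\in[0,2\sqrt d]$ with $T|\Psi(su)|=1$. Since $|1-e^{-w}|\ge3-e>1/4$ for $|w|=1$, we get $\E\min(2,2\sqrt d\,|u\cdot Z_T|)>1/4$. Hence $P(|u\cdot Z_T|\ge c_0)\ge1/16$. By (b), $P(Z_T\notin E_{RT})\le7d/R\le1/32$.
\end{Proof}

\subsection{Concentration estimates}

For a matrix $G\ge0$ let $\av{g}_G$ be the mean of the function $g$ under the centred normal law with covariance $G$. The properties of these means that we need are Lemmas \ref{product} and \ref{halasz} in the Appendix. Put
\[
f_t=|1+t\Psi|^{-2d},\qquad\psi_T(\xi)=\E[1-\cos(\xi\cdot Z_T);\ Z_T\in E_{RT}].
\]
Since $(1+t\Psi)^{-d}$ is the characteristic function of $Z$ at an independent gamma time, $f_t$ is a nonnegative characteristic function. It is comparable to $(1+t|\Psi|)^{-2d}$ because $\Re\Psi\ge0$. The function $\psi_T^{1/2}$ is even and subadditive, and
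\begin{equation}\label{psiT}
\psi_T(\xi)\le T|\Psi(\xi)|,\qquad\psi_T(\xi)\le|\xi|_{RT}^2.
\end{equation}

For a subspace $F$ of dimension $r\ge1$ let $G_{T,F}=\sum u_iu_i^\top$, where $u_1,\dots,u_r$ is a $|\cdot|_T$-orthonormal basis of $F$. Then $x^\top G_{T,F}x$ is the maximum of $(\xi\cdot x)^2$ over $\xi\in F$ with $|\xi|_T\le1$, and $G_{T,\R^d}=G_T$. Apply Lemma \ref{halasz} to the vector $(u_i\cdot Z_T)_{i\le r}$, using Lemma \ref{norms}(d). Together with (\ref{psiT}) this gives, for scales $T\le t$,
\begin{equation}\label{hal}
\av{f_t}_{G_{T,F}}\lesssim\av{(1+(t/T)\psi_T)^{-d}}_{G_{T,F}}\lesssim(T/t)^{r/2}.
\end{equation}

Now fix a scale $n$. Until the end of section 2.6 the letter $T$ denotes a scale at most $n$. Define
\[
\Phi_T=\prod_{\text{scales }T<t\le n}f_t^2,\qquad a(T)=(n/T)^{d/2}\av{\Phi_T}_{G_T},
\]
so that $a(n)=1$, and let $\Phi_0$ be the product over all scales $t\le n$. For a Borel set $H$ put
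\[
q(H)=\sup_x\frac1n\int_n^{2Rn}P(Z_s\in x+H)\,ds.
\]
Finally let $\theta(v)$ be the smallest scale whose ellipsoid contains $v$.

\begin{Lemma}\label{conc}
(a) $a(T)\lesssim a(t)$ for scales $T\le t\le n$. In particular $a(T)\lesssim1$.

(b) $q(E_T)\lesssim(T/n)^{d/2}a(T)$.

(c) If $T\le t=\min(\theta(v),n)$, then
\[
q(\sqrt T\,B+[-v,v])\lesssim T^{(d-1)/2}\,t^{1/2}\,n^{-d/2}\,a(t).
\]
\end{Lemma}

\begin{Proof}
1. Let $T<t$. Then $\Phi_T\le f_t\Phi_t$ and $G_t\le G_T$. Lemma \ref{product} with $\rho^2=t|\Psi|$ and $G'=G_t$ applies by Lemma \ref{norms}(c). With (\ref{hal}) it yields
\[
\av{\Phi_T}_{G_T}\lesssim\av{f_t}_{G_T}\av{\Phi_t}_{G_t}\lesssim(T/t)^{d/2}\av{\Phi_t}_{G_t}.
\]
This is (a).

2. For each scale $t\le n$ take an independent gamma variable $\tau_t$ with shape $4d$ and mean $4dt$, and let $\tau=\sum\tau_t$. The characteristic function of $Z_\tau$ has modulus $\Phi_0$. Since $\E(\tau-\tau_n)\le4dn/(R-1)\le n/4$, we have $P(\tau-\tau_n\le n/2)\ge1/2$. So the density of $\tau$ is $\gtrsim1/n$ on $[n,2Rn]$. Consequently, if $y^\top Gy\lesssim1$ on $H$, then
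\begin{equation}\label{ess}
q(H)\lesssim\sup_x\E\exp\bigl(-\tfrac12(Z_\tau-x)^\top G(Z_\tau-x)\bigr)\le\av{\Phi_0}_G.
\end{equation}
The choice $G=G_T$ gives (b).

3. Let $F$ be a hyperplane orthogonal to $v$. If $\theta(v)>n$, use (\ref{ess}) with $G=G_{T,F}$, then $\Phi_0\le f_n$ and (\ref{hal}). If $t=\theta(v)\le n$, we may take $G=G_{T,F}+G_t$ in (\ref{ess}). As in step 1,
\[
\av{\Phi_0}_G\le\av{f_t\Phi_t}_G\lesssim\av{f_t}_{G_{T,F}}\av{\Phi_t}_{G_t}\lesssim(T/t)^{(d-1)/2}(t/n)^{d/2}a(t).
\]
This proves (c).
\end{Proof}

\subsection{Recursive choice of the epochs}

Let $K=R^m$, with an integer $m\ge1$ to be chosen. Start with $T_1=R$. Given $T_j$, let $T_{j+1}$ be the first scale $T\in(T_j,n]$ for which
\begin{equation}\label{epoch}
G_T\ge\frac{T_j}{KT}\,G_{T_j}
\end{equation}
fails. If there is none, stop and put $J=j$. The \emph{epoch} $I_j$ consists of the scales in $[T_j,T_{j+1})$, or in $[T_J,n]$ if $j=J$. Thus (\ref{epoch}) holds throughout $I_j$. Put $a_j=\max_{T\in I_j}a(T)$.

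\begin{Lemma}\label{gain}
One can choose $K$, depending only on $d$, such that $\sum_ja_j\lesssim1$.
\end{Lemma}

\begin{Proof}
In this proof the implied constants do not depend on $K$.

1. Let $2\le j<J$, $T=T_j/R$ and $t=KT_{j+1}$, and suppose $t\le n$. We claim that
\begin{equation}\label{step}
a(T_j/R)\lesssim K^{-1/2}a(KT_{j+1}).
\end{equation}
Put $G'=(T_j/t)G_{T_j}$. By construction $G_{T_{j+1}}\ge G'$ fails. Passing to inverses we find $u$ with $|u|_{T_{j+1}}^2>u^\top G'^{-1}u$. For $F=\R u$ this implies
\[
G_{T_{j+1},F}=\frac{uu^\top}{|u|_{T_{j+1}}^2}\le\frac{uu^\top}{u^\top G'^{-1}u}\le G'.
\]
By Lemma \ref{product}(a) and (\ref{hal}) with $r=1$ we get $\av{f_t}_{G'}\lesssim(T_{j+1}/t)^{1/2}=K^{-1/2}$.

Next let $\rho^2=(t/T)\psi_T$ and $h=(1+\rho^2)^{-d}$. By (\ref{psiT}) we have $f_t\lesssim h$ and $\rho(\eta)^2\le R\,\eta^\top G'^{-1}\eta$. Also $G'\le G_T$. So Lemma \ref{product} and (\ref{hal}) give
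\[
\av{f_t^2}_{G_T}\lesssim\av{hf_t}_{G_T}\lesssim\av h_{G_T}\av{f_t}_{G'}\lesssim(T/t)^{d/2}K^{-1/2}.
\]
One more application of Lemma \ref{product}, now with $\rho^2=t|\Psi|$, shows that
\[
\av{\Phi_T}_{G_T}\le\av{f_t^2\Phi_t}_{G_T}\lesssim\av{f_t^2}_{G_T}\av{\Phi_t}_{G_t}.
\]
This proves (\ref{step}).

2. If $j+m+2\le J$, then $KT_{j+2}\le T_{j+m+2}$. By Lemma \ref{conc}(a) and (\ref{step}),
\[
a(T_j)\lesssim a(T_{j+1}/R)\lesssim K^{-1/2}a(KT_{j+2})\lesssim K^{-1/2}a(T_{j+m+2}).
\]
Fix $K$ so large that this gives $a(T_j)\le\frac12a(T_{j+m+2})$. As $a\lesssim1$, we obtain $\sum_ja(T_j)\lesssim m+2$. Finally $a_j\lesssim a(T_{j+1})$ for $j<J$, and $a_J\lesssim1$.
\end{Proof}

From now on $K$ is fixed. The next lemma says that within an epoch the walk returns as often as a diffusion does. Put $\delta=1/(56d)$ and $w_j(y)=(1+\|y\|_{T_j})^{-d-1}$.

\begin{Lemma}\label{lower}
If $T\in I_j$, $\delta T/2\le s\le\delta T$ and $\|x\|_T\le1+\sqrt{7d}$, then
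\[
\E\,w_j(Z_s-x)\gtrsim(T_j/T)^{d/2}.
\]
\end{Lemma}

\begin{Proof}
1. Change the unit of time and the coordinates so that $T_j=1$ and $\|\cdot\|_{T_j}=|\cdot|$. Parts (b) and (d) of Lemma \ref{norms} are not affected, and (\ref{epoch}) becomes $|y|^2\le KL\|y\|_L^2$ for $L\in I_j$. So $|x|\lesssim\sqrt T$ and $P(|Z_s|^2\le KT)\ge7/8$. This proves the assertion if $T$ is bounded by any given constant. We may therefore assume that $T$ is large.

2. Let $L\in[R,T]$ be a power of $R$ and let $U_t$ be the sum of the jumps up to time $t$ which lie in $E_L$. These jumps have length at most $\sqrt{KL}$. Write $\beta t$ and $\Sigma t$ for the mean and covariance of $U_t$. By Lemma \ref{norms}(b), $\operatorname{tr}\Sigma\le7dK$ and $\mu(E_L^c)\le7d/L$. At time $t=\delta L$ the three events
\[
|Z_t|^2\le KL,\qquad Z_t=U_t,\qquad|U_t-\beta t|^2\le14dKt=KL/4
\]
have probabilities at least $7/8$, $7/8$ and $1/2$. So they intersect, and $|\beta|\delta L\le2\sqrt{KL}$. Fix $L$, depending only on $d$, so large that $|\beta|^2\le c_0^2/128$. Since $P(Z_1\ne U_1)\le7d/R\le1/64$, Lemma \ref{norms}(d) gives for every unit vector $u$
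\[
u^\top\Sigma u+(u\cdot\beta)^2=\E(u\cdot U_1)^2\ge c_0^2/64.
\]
Hence $I\lesssim\Sigma\lesssim I$.

3. The characteristic exponent of $U_t-\beta t$ is $\frac12\xi^\top\Sigma\xi+O(|\xi|^3)$, with a constant depending only on $d$. Fix a Schwartz function $\omega\ge0$ of integral one whose Fourier transform is supported in a ball on which this error term is at most $\frac14\xi^\top\Sigma\xi$. Fourier inversion gives, uniformly in $y$,
\[
s^{d/2}\,\E\,\omega(U_s-\beta s-y)=g_\Sigma(y/\sqrt s)+O(s^{-1/2}),
\]
where $g_\Sigma$ is the centred normal density with covariance $\Sigma$. Now $Z_s-x=U_s-\beta s-y$ with $y=x-(Z_s-U_s)-\beta s$, and this $y$ is independent of $U_s$. By step 1 and Chebyshev's inequality,
\[
|y|\le|x|+|Z_s|+|U_s-\beta s|\lesssim\sqrt s
\]
with probability at least $3/8$. Since $\omega\lesssim w_j$, the assertion follows for large $T$.
\end{Proof}

\subsection{The energy of the hitting distribution}

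Let $A$ be compact and let $\sigma$ be the first jump time after $n$ such that $[Z_{\sigma-},Z_\sigma]$ meets $A$. Let $z$ be the first point of $A$ on this segment and $V=Z_\sigma-Z_{\sigma-}$. Define $\nu=P(\sigma\le Rn,\ z\in\cdot\,)$, a measure on $A$ of total mass $|\nu|=P(\sigma\le Rn)$.

\begin{Lemma}\label{energy}
$\displaystyle\sum_{T\le n}T^{1-d/2}\int\nu(y+\sqrt T\,B)\,\nu(dy)\lesssim n^{1-d/2}|\nu|$.
\end{Lemma}

\begin{Proof}
Write $\nu=\nu_T+\nu^T$ according to whether $V\in E_T$ or $V\notin E_T$. We split the outer integration accordingly.

1. \emph{Short jumps.} Consider
\[
L_j=\int_n^{2Rn}\int w_j(Z_s-z')\,\nu(dz')\,ds.
\]
Covering $\R^d$ by translates of $E_{T_j}$ and using Lemma \ref{conc}(b), we get
\[
\E L_j\lesssim n|\nu|\,q(E_{T_j})\lesssim T_j^{d/2}n^{1-d/2}a_j|\nu|.
\]
On the other hand, if $V\in E_T$ and $|z'-z|\le\sqrt T$, then $\|z'-Z_\sigma\|_T\le1+\sqrt{7d}$. On $\{\sigma\le Rn\}$ the intervals $\sigma+[\delta T/2,\delta T]$, $T\in I_j$, are disjoint and contained in $[n,2Rn]$. So the strong Markov property and Lemma \ref{lower} give
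\[
\E L_j\gtrsim\sum_{T\in I_j}T\,(T_j/T)^{d/2}\int\nu(y+\sqrt T\,B)\,\nu_T(dy).
\]
Compare the two bounds, divide by $T_j^{d/2}$ and sum over $j$. By Lemma \ref{gain} the total contribution of the $\nu_T$ is $\lesssim n^{1-d/2}|\nu|$.

2. \emph{The frequency of long jumps.} We show that for every $j$
\begin{equation}\label{freq}
\int_{\theta(v)\in I_j,\ \theta(v)>R}\theta(v)\,\mu(dv)\lesssim1.
\end{equation}
If $j\ge2$, the set $\{\theta=T_j\}$ contributes at most $T_j\,\mu(E_{T_j/R}^c)\le7dR$. Let now $\theta=\theta(v)\in I_j$ with $\theta>T_j$, and put $T^*=\max I_j$. By Lemma \ref{norms}(a) and (\ref{epoch}),
\[
1<\|v\|_{\theta/R}^2\lesssim(T_j/\theta)\|v\|_{T_j}^2\lesssim(T^*/\theta)\|v\|_{T^*}^2.
\]
As $v\in E_{T^*}$, this means $\theta\lesssim T^*\min(1,\|v\|_{T^*}^2)$. Lemma \ref{norms}(b) completes the proof of (\ref{freq}).

3. \emph{Long jumps.} The number $\nu^T(y+\sqrt T\,B)$ is at most the expected number of jumps $v\notin E_T$ during $(n,Rn]$ whose segment meets $y+\sqrt T\,B$. Therefore
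\[
\int\nu(y+\sqrt T\,B)\,\nu^T(dy)=\int\nu^T(y+\sqrt T\,B)\,\nu(dy)\le|\nu|\,n\int_{\theta(v)>T}q(\sqrt T\,B+[-v,v])\,\mu(dv).
\]
Put $t(v)=\min(\theta(v),n)$. By Lemma \ref{conc}(c) the total contribution of the $\nu^T$ is at most a constant times
\[
n^{1-d/2}|\nu|\int_{\theta(v)>R}a(t(v))\,t(v)^{1/2}\sum_{T\le t(v)}T^{1/2}\,\mu(dv)
\lesssim n^{1-d/2}|\nu|\Bigl(\sum_ja_j+n\,\mu(E_n^c)\Bigr),
\]
where we summed the geometric series and used (\ref{freq}). The last bracket is bounded by Lemmas \ref{gain} and \ref{norms}(b).
\end{Proof}

\subsection{Hitting probabilities and escape rates}

\begin{Proof}[ of Theorem \ref{main}]
Let $d\ge3$. Summing over all scales we have
\[
(1+|y|)^{2-d}\lesssim\sum_TT^{1-d/2}\mathbf 1_{\{|y|\le\sqrt T\}}.
\]
The scales $T>n$ contribute $\lesssim n^{1-d/2}$, and $|\nu|\le1$. So Lemma \ref{energy} gives
\[
\iint(1+|y-y'|)^{2-d}\,\nu(dy)\nu(dy')\lesssim n^{1-d/2}|\nu|.
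\]
The convolution of $\nu$ with the uniform law on $B$ is carried by $A+B$, and its Newtonian energy is at most a constant times the left-hand side. This energy is at least $|\nu|^2/\Cap(A+B)$. Hence $|\nu|\lesssim n^{1-d/2}\Cap(A+B)$.

Sum this over all scales from the largest one not exceeding a given $t\ge R$. We see that the segment of some jump of $Z$ after time $t$ meets $A$ with probability $\lesssim t^{1-d/2}\Cap(A+B)$. For $0<t<R$ this bound is trivial, as $\Cap(A+B)\ge1$.

Finally let $n\ge1$ be any integer and $t=\chi n/2$. The event $\{N_t\le n\}$ has probability at least $1/2$ and is independent of the walk $(S_k)$. On this event all segments of $\Gamma_n$ belong to jumps after time $t$. The theorem follows.
\end{Proof}

\begin{Proof}[ of Theorem \ref{escape}]
1. Part (a) follows from Theorem \ref{main} and Borel--Cantelli. For (c) apply (a) to the balls $A_k=M2^{(k+1)/2}g(2^k)B$, with $M=1,2,\dots$

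2. Let $(S_n)$ be simple random walk, let $n$ be large and $\emptyset\ne A\subset\mathbb Z^d\cap\sqrt n\,B$. We use the standard estimates \cite{LL}
\[
\sum_{m=n}^{2n}P(S_m=x)\asymp n^{1-d/2}\quad(x\in A),\qquad\sum_{m\ge0}P(S_m=y)\lesssim(1+|y|)^{2-d}.
\]
Move the equilibrium probability measure of $A+B$ to nearest points of $A$. This gives a probability measure $\pi$ on $A$ with $\sum_{x,y}\pi(x)\pi(y)(1+|x-y|)^{2-d}\lesssim1/\Cap(A+B)$. For $L=\sum_{m=n}^{2n}\pi(S_m)$ we get $\E L\gtrsim n^{1-d/2}$ and $\E L^2\lesssim n^{1-d/2}/\Cap(A+B)$. Thus
\[
P(S_m\in A\text{ for some }n\le m\le2n)\ge\frac{(\E L)^2}{\E L^2}\gtrsim n^{1-d/2}\Cap(A+B).
\]
This is the sharpness of Theorem \ref{main} claimed in the introduction.

3. Let $H_k$ be the event in step 2 for $n=2^k$ and $A=A_k$. If (\ref{series}) diverges, so does $\sum P(H_k)$. For large $l\ge k+2$, the Markov property at time $2^{k+1}$, Theorem \ref{main} and step 2 give $P(H_k\cap H_l)\lesssim P(H_k)P(H_l)$. By the Kochen--Stone lemma \cite{KS}, infinitely many $H_k$ occur with positive probability. The Hewitt--Savage law then gives (b).
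\end{Proof}

\section{A two-dimensional criterion}

\subsection{Result}

Let the walk be genuinely two-dimensional. Some truncation of $X$ spans the plane, so there are $\varepsilon\in(0,1]$ and $c>0$ with $\psi(\xi)\ge c|\xi|^2$ for $|\xi|\le2\varepsilon$. Fix any such $\varepsilon$. In this section the implied constants may depend on $\varepsilon$ and on the law of $X$.

\begin{Theorem}\label{plane}
For a genuinely two-dimensional random walk the following are equivalent.

(a) The walk is polygonally recurrent.

(b) $\sum_nP([S_n,S_{n+1}]\cap rB\ne\emptyset)=\infty$ for some $r>0$.

(c) The integral in (\ref{crit}) diverges.

If they hold, then a.s.\ every disc around the origin meets infinitely many segments. If they fail, then a.s.\ $\operatorname{dist}(0,\Gamma_n)\to\infty$.
\end{Theorem}

\subsection{The main idea of the proof}

Put $\ell_v=1+|v|$ and $\Delta_v=\{\xi:|\xi|\le\varepsilon,\ |\xi\cdot v|\le1\}$. The integral in (\ref{crit}) equals
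\[
\mathcal I=\int\ell_v\int_{\Delta_v}\frac{d\xi}{|\Psi(\xi)|}\,\mu(dv).
\]
A jump $v$ meets $B$ if it starts in the tube $B-[0,v]$. Fourier analysis in the manner of Chung and Fuchs \cite{CF} gives lower bounds only for symmetric tubes, and only with $\Re(1/\Psi)$ in place of $1/|\Psi|$. Both gaps are closed by Lemma \ref{shift} in the Appendix. It says that, on average over $v$, shifting such a tube by $v$ changes its probability by at most a factor close to one and a summable error.

We use the tent functions
\[
W_v(x)=(1-|x\cdot e|/\ell_v)_+\,(1-|x\cdot e^\perp|)_+,
\]
where $e=v/|v|$ (any unit vector if $v=0$) and $e^\perp$ is a unit vector orthogonal to $e$. The function $W_v$ is supported in $2B+[-v,v]$ and is a mixture of indicators of rectangles of width at most $2$. Its Fourier transform $\widehat W_v$ is a product of two Fej\'er kernels. So it is integrable and nonnegative, and $\widehat W_v\gtrsim\ell_v$ on $2\Delta_v$.

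\subsection{Modulus and real part}

\begin{Lemma}\label{gap}
$\displaystyle\int\ell_v\int_{\Delta_v}\Bigl(\frac1{|\Psi|}-\Re\frac1\Psi\Bigr)\,d\xi\,\mu(dv)<\infty$.
\end{Lemma}

\begin{Proof}
1. Put $b(\xi)=|\xi|^2/|\Psi(\xi)|$ and $\kappa=\psi/|\Psi|\le1$. By (\ref{sub}), $|\Psi(2\xi)|\le2(1+\kappa(\xi))|\Psi(\xi)|$. Hence for $0<|\xi|\le\varepsilon$
\[
b(2\xi)-b(\xi)\ge\tfrac12b(\xi)(1-\kappa(\xi))=\tfrac12|\xi|^2\Bigl(\frac1{|\Psi(\xi)|}-\Re\frac1{\Psi(\xi)}\Bigr).
\]
Integrate over $\Delta_v\setminus2^{-k}\Delta_v$ against the dilation invariant measure $d\xi/|\xi|^2$. The left-hand side telescopes, and $k\to\infty$ gives
\[
\int_{\Delta_v}\Bigl(\frac1{|\Psi|}-\Re\frac1\Psi\Bigr)d\xi\le2\int_{2\Delta_v\setminus\Delta_v}\frac{d\xi}{\psi}.
\]
The part of the last integral with $|\xi|>\varepsilon$ is $\lesssim1/\ell_v$. On the remaining part $1<|\xi\cdot v|\le2$. So it suffices to prove
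\begin{equation}\label{J}
\iint\widehat W_v(\xi)\,\frac{1-\cos(\xi\cdot v)}{\psi(\xi)}\,d\xi\,\mu(dv)<\infty.
\end{equation}

2. Let $\tilde Z$ be the process whose jump measure $\tilde\mu$ is the average of $\mu$ and its reflection. Its exponent is $\psi$. Define
\[
I_0(t)=\int\E W_v(\tilde Z_t)\,\tilde\mu(dv),\qquad I_1(t)=\int\E W_v(\tilde Z_t+v)\,\tilde\mu(dv).
\]
By Fourier inversion $I_0$ is nonincreasing, $I_1\le I_0$, and the integral in (\ref{J}) equals $(2\pi)^2\int_0^\infty(I_0-I_1)\,dt$. Apply Lemma \ref{conc}(a),(c) to $\tilde Z$ with $d=2$ and $T=R$. For every scale $n$ we get
\[
I_0(2Rn)\lesssim\frac1n\int\theta(v)^{1/2}\,\tilde\mu(dv)\lesssim\frac1n,
\]
since $\tilde\mu$ is finite and $\tilde\mu(\theta>T)\lesssim1/T$. Thus $I_1(t)\le I_0(t)\lesssim1/t$. Now apply Lemma \ref{shift}, with $\gamma=t^{-1/4}$, to the rectangles of which $W_v$ is a mixture. For $t\ge2$ this gives
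\[
I_0(t)-I_1(t)\lesssim\gamma I_1(t)+\gamma^{-1}t^{-3/2}\log t\lesssim t^{-5/4}\log t.
\]
As $I_0$ is bounded, (\ref{J}) follows.
\end{Proof}

\subsection{Transience and recurrence}

\begin{Proof}[ of Theorem \ref{plane}]
Let $U^\lambda(H)=\int_0^\infty e^{-\lambda t}P(Z_t\in H)\,dt$. For $\lambda>0$ the Fourier transform of $U^\lambda$ is $1/(\lambda+\Psi)$.

1. Suppose $\mathcal I<\infty$. Take a Schwartz function $\omega\ge\mathbf 1_B$ whose Fourier transform is supported in $B$, and put $M_v=\varepsilon^{-2}I+vv^\top$. The Fourier transform of $\omega(M_v^{-1/2}\,\cdot\,)$ is supported in $\Delta_v$ and is $\lesssim\ell_v$ in modulus. Hence, uniformly in $x$ and $\lambda$,
\[
U^\lambda(x+M_v^{1/2}B)\lesssim\ell_v\int_{\Delta_v}\frac{d\xi}{|\Psi|}.
\]
The tube $rB-[0,v]$ is covered by translates of $M_v^{1/2}B$ whose number depends only on $r$. So the series in (b), which equals $\int U^0(rB-[0,v])\,\mu(dv)$, converges for every $r$. By Borel--Cantelli, $\operatorname{dist}(0,\Gamma_n)\to\infty$ a.s.

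2. Suppose $\mathcal I=\infty$, and put $h_\lambda=\int U^\lambda(2B+[-v,v])\,\mu(dv)<\infty$. Using $W_v$ as a minorant we get
\[
h_\lambda\gtrsim\int\ell_v\int_{\Delta_v}\Re\frac1{\lambda+\Psi}\,d\xi\,\mu(dv).
\]
By Lemma \ref{gap} and Fatou's lemma, $h_\lambda\to\infty$ as $\lambda\downarrow0$.

Let $Y_\lambda$ be the number of jumps of $Z$, before an independent exponential time of rate $\lambda$, whose segment meets $3B$. If $Z$ starts at $x$, then
\[
\E_xY_\lambda=\int U^\lambda(-x+3B-[0,v])\,\mu(dv).
\]
For a compact set $H$ the strong Markov property gives $U^\lambda(y+H)\le U^\lambda(H-H)$ for all $y$. Taking $H=B+[0,v]$ and covering, we find $\sup_x\E_xY_\lambda\lesssim h_\lambda$.

For a lower bound apply Lemma \ref{shift}, with $\gamma=1$, to the rectangle of width $4$ circumscribed about $2B+[0,v]$. This rectangle lies in $3B+[0,v]$, and $Z_t+v\in3B+[0,v]$ means $Z_t\in3B-[0,v]$. Integrating over $t$ we obtain
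\[
\int U^\lambda(2B+[0,v])\,\mu(dv)\le2\,\E_0Y_\lambda+C,
\]
with $C$ independent of $\lambda$. Adding the other half of the tube gives $h_\lambda\le3\,\E_0Y_\lambda+C$. So $\E_0Y_\lambda\to\infty$, and for small $\lambda$ the Markov property yields
\[
\E_0Y_\lambda^2\le\E_0Y_\lambda\,\bigl(1+2\sup_x\E_xY_\lambda\bigr)\lesssim(\E_0Y_\lambda)^2.
\]
By the Paley--Zygmund inequality, infinitely many segments meet $3B$ with positive probability. By the Hewitt--Savage law this probability is one. Thus (a) holds, and (b) follows by Borel--Cantelli.

3. We have proved the equivalences, and that in the recurrent case $3B$ is met infinitely often. Property (a) is invariant under dilations of $X$, so $3B$ can be replaced by any disc around the origin.
\end{Proof}

\section{Appendix: Some tools}

\begin{Lemma}[Gaussian means]\label{product}
Let $\Phi$ be a nonnegative characteristic function on $\R^d$ and $G\ge0$.

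(a) $\av\Phi_G$ is nonincreasing in $G$, and $\av{\Phi(\xi+\cdot)}_G\le\av\Phi_G$ for all $\xi$.

(b) Let $G'$ be positive definite, and let $\rho\ge0$ be continuous, even and subadditive with $\rho(\eta)^2\le b(1+\eta^\top G'^{-1}\eta)$. If $h=(1+\rho^2)^{-p}$ with $p>0$, then
\[
\av{h\Phi}_{G+G'}\le C(b,p,d)\,\av h_G\,\av\Phi_{G'}.
\]
If $G'\le G$, a bound of the same form holds for $\av{h\Phi}_G$.
\end{Lemma}

\begin{Proof}
If $\Phi$ is the characteristic function of $Y$, then $\av{\Phi(\xi+\cdot)}_G=\E\,e^{i\xi\cdot Y}e^{-Y^\top GY/2}$. This gives (a).

For (b), note that $1+\rho(\xi)^2\le2(1+\rho(\xi+\eta)^2)(1+\rho(\eta)^2)$. Hence
\[
h(\xi+\eta)\le Ch(\xi)(1+\eta^\top G'^{-1}\eta)^p.
\]
The last factor times the normal density with covariance $G'$ is at most a constant times the normal density with covariance $2G'$. So by (a),
\[
\av{(h\Phi)(\xi+\cdot)}_{G'}\le Ch(\xi)\av{\Phi(\xi+\cdot)}_{2G'}\le Ch(\xi)\av\Phi_{G'}.
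\]
Now average over $\xi$ with covariance $G$. If $G'\le G$, the normal density with covariance $G$ is at most $2^{d/2}$ times that with covariance $G+G'$.
\end{Proof}

The next lemma is a variant of the concentration inequalities of Esseen \cite{Esseen} and Hal\'asz \cite{Halasz}.

\begin{Lemma}\label{halasz}
Let $Y$ be a random vector in $\R^r$, $r\le d$, and let $\mathcal E$ be an event such that $P(|u\cdot Y|\ge c_0,\ \mathcal E)\ge1/32$ for all unit vectors $u$. Put $k(\xi)=\E[1-\cos(\xi\cdot Y);\mathcal E]$. Then $\av{(1+\lambda k)^{-d}}_I\le C(d)\lambda^{-r/2}$ for $\lambda\ge1$.
\end{Lemma}

\begin{Proof}
Take independent copies $(Y_i,\mathcal E_i)$, $i\le r$. Let $\mathcal D$ be the event that all $\mathcal E_i$ occur and each $Y_i$ has distance at least $c_0$ from the span of its predecessors. Successive conditioning gives $P(\mathcal D)\ge32^{-r}$. With $y_i=1-\cos(\xi\cdot Y_i)$ we thus have $k(\xi)\ge c\,\E[\sum y_i\mid\mathcal D]$, where $c=32^{-d}/d$. By Jensen's inequality,
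\[
(1+\lambda k(\xi))^{-d}\le\E\Bigl[\prod_{i=1}^r(1+c\lambda y_i)^{-1}\Bigm|\mathcal D\Bigr].
\]
Fix an outcome in $\mathcal D$ and use the Gram--Schmidt basis of $Y_1,\dots,Y_r$. Then $\xi\cdot Y_i$ involves only the first $i$ coordinates of $\xi$, and the $i$-th has a coefficient of modulus at least $c_0$. If $g$ is standard normal and $|l|\ge c_0$, then the law of $a+lg$ modulo $2\pi$ has a density bounded independently of $a$ and $l$. So integrating out the coordinates in the order $r,r-1,\dots,1$ produces each time a factor at most
\[
C\int_{-\pi}^\pi\frac{ds}{1+c\lambda(1-\cos s)}\le C'\lambda^{-1/2}.
\]
\end{Proof}

The last lemma rests on the double sample argument of Vapnik and Chervonenkis \cite{VC}. We also use their uniform law of large numbers in the following form: for the empirical measure of $m\ge2$ independent points with a common law in the plane, the expected supremum of the error over all strips is at most $C\sqrt{(\log m)/m}$.

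\begin{Lemma}[A shift estimate]\label{shift}
Let $Z$ and $\mu$ belong to a genuinely two-dimensional walk as in section 2.3. There is a constant $C$ such that for every measurable family $(H_v)$ of closed rectangles of width at most $4$, all $t\ge2$ and all $0<\gamma\le1$,
\[
\int P(Z_t\in H_v)\,\mu(dv)\le(1+\gamma)\int P(Z_t+v\in H_v)\,\mu(dv)+C\gamma^{-1}t^{-3/2}\log t.
\]
\end{Lemma}

\begin{Proof}
1. Let $U_1,\dots,U_m$, $m=\lceil t^2\rceil$, be independent copies of $Z_{t/2}$, and put
\[
g(z,v)=\frac1m\sum_{j=1}^m\mathbf 1_{\{z+U_j\in H_v\}}.
\]
Then $0\le g\le M$, where $M$ is the largest proportion of the $U_j$ in a strip of width $4$. Since $\psi(\xi)\ge c|\xi|^2$ near $0$, the one-dimensional Fourier bound for concentration functions \cite{Esseen} shows that $Z_{t/2}$ lies in any given such strip with probability at most $C\int_\R e^{-cts^2/2}ds\lesssim t^{-1/2}$. Hence $\E M\lesssim t^{-1/2}$.

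2. Let $\Pi$ and $\Pi'$ be Poisson processes of intensity $t\mu/2$, independent of each other and of the $U_j$. Let $Y$ be the sum of the points of $\Pi$. It has the law of $Z_{t/2}$. By the Mecke formula,
\begin{align*}
\E\sum_{v\in\Pi'}g(Y,v)&=\frac t2\int P(Z_t\in H_v)\,\mu(dv),\\
\E\sum_{v\in\Pi}g(Y,v)&=\frac t2\int P(Z_t+v\in H_v)\,\mu(dv).
\end{align*}
So it suffices to show that $Q=\sum_{\Pi'}g(Y,v)-(1+\gamma)\sum_\Pi g(Y,v)$ has mean $\lesssim\gamma^{-1}t^{-1/2}\log t$.

3. Condition on the $U_j$ and on the superposition $v_1,\dots,v_N$ of $\Pi$ and $\Pi'$. Then
\[
Q\le\max_z\sum_{i=1}^N\zeta_i\,g(z,v_i),
\]
where the $\zeta_i$ are independent and uniform on $\{1,-1-\gamma\}$. The vector $(g(z,v_i))_{i\le N}$ is constant on each face of an arrangement of $4mN$ lines. So it takes at most $C(1+mN)^2$ values. For $0\le y\le\gamma/8$ we have
\[
\E e^{y\zeta_i}\le1-y\gamma/2+4y^2\le1.
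\]
Hence for each fixed $z$ the exponential of $\frac\gamma{8M}\sum\zeta_ig(z,v_i)$ has conditional mean at most one. By Jensen's inequality the conditional mean of $Q$ is at most $(8M/\gamma)\log(C(1+mN)^2)$. Finally $N$ is independent of $M$ and has mean $t/\chi$, which gives the required bound.
\end{Proof}

\end{document}
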